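# Releasing Edges in Simultaneous Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two planar graphs on the same vertex set need not have planar drawings that agree on their common graph $G$. The problem Max SEFE asks whether such drawings exist when at most $k$ common edges may be drawn differently. The case $k=0$ has recently been solved in polynomial time, whereas the general problem is NP-complete even if $G$ has maximum degree 2. We determine the maximum degree of $G$ at which the problem stops being fixed-parameter tractable in $k$.

First, we show that if $G$ has maximum degree 3 and its cycles are disjoint, then all solutions are represented by one signed graph on the cycles and degree-3 vertices of $G$. For maximum degree 2 this makes Max SEFE equivalent to Odd Cycle Transversal and gives running time $2.32^k n^{O(1)}$. For the whole class it gives a fixed-parameter 3-approximation of the number of edges drawn differently. Second, we show that Max SEFE is W[1]-hard for maximum degree 3, even if every component of $G$ is a tree with at most six vertices.

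## 1 Introduction

Two versions of a network are easiest to compare when their unchanged parts look the same. Given planar graphs $G^1$ and $G^2$ on the same $n$ vertices, with *common graph* $G=G^1\cap G^2$, the problem Simultaneous Embedding with Fixed Edges (SEFE) asks for planar drawings of both graphs that agree on $G$. If there are none, one still has to draw the graphs, and it is natural to give up on as few common edges as possible. We call $F\subseteq E(G)$ a *release set* if there are planar drawings of $G^1$ and $G^2$ that agree on all vertices and on all edges of $G-F$. The problem Max SEFE asks whether there is a release set of size at most $k$.

Most work has concerned the case $k=0$; see the survey [3]. Jünger and Schulz [8] reduced it to finding embeddings that agree on the orders of common edges around vertices and on the relative positions of the components of $G$. Bläsius and Rutter [4] isolated the second requirement and solved SEFE in linear time when $G$ consists of disjoint cycles. Fink, Pfretzschner and Rutter [5] recently gave an $O(n^3)$-time algorithm for arbitrary $G$. Trying all sets $F$ thus solves Max SEFE in time $n^{k+O(1)}$.

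Max SEFE was posed by Haeupler, Jampani and Lubiw [6] and in [3]. Angelini, Da Lozzo and Neuwirth [2] proved it NP-complete, both for triconnected input graphs and for common graphs of maximum degree 2. Hamm et al. [7] study a related deletion distance between two given embeddings of one graph, whereas in Max SEFE the embeddings have to be chosen. To our knowledge, it was open whether Max SEFE is fixed-parameter tractable, that is, solvable in time $f(k)\,n^{O(1)}$.

We show that the answer is yes for maximum degree 2 and, unless FPT = W[1], no for maximum degree 3. In this sense, conflicts between relative positions alone are easier to repair than conflicts between edge orders alone.

Our starting point is the description of relative positions by equations and inequalities in [4]. Releasing one edge of a cycle removes many variables from this system at once, and deleting bundles of parity constraints is W[1]-hard already for bundles of size two [10]. The main step is to show that planarity lets all variables of a cycle be replaced by a single bit, simultaneously for all choices of $F$. This holds whenever $G$ is a *subcubic cactus*, by which we mean a possibly disconnected graph of maximum degree at most 3 whose cycles are pairwise vertex-disjoint. Our algorithms are limited to this class.

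**Outline.** In Section 2 we fix definitions and make both graphs connected. In Section 3 we construct the signed graph and derive the algorithms. Section 4 contains the lower bounds, and we conclude in Section 5.

## 2 Release Sets and Connected Graphs

We consider embeddings on the sphere. An edge that belongs to only one graph is *exclusive*. We allow an exclusive edge of $G^1$ and one of $G^2$ to have the same ends. This is only a convenience, as one of them can be subdivided by a vertex that is isolated in the other graph. Releasing an edge then means replacing it by two exclusive copies. By the characterization of Jünger and Schulz [8], $F$ is a release set if and only if $G^1$ and $G^2$ have planar embeddings that induce the same embedding of $G-F$, including the relative positions of its components.

The components of $G^1\cup G^2$ can be drawn side by side, so the condition on $F$ can be checked for each of them separately. For a connected union we can assume more.

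**Lemma 1.** *If $G^1\cup G^2$ is connected, one can add exclusive edges in polynomial time such that both graphs become connected and the release sets do not change.*

*Proof.* If $G^1$ is disconnected, some edge $vw$ of $G^2$ joins two components of $G^1$. By [4, Lemma 1], an instance with a SEFE still has one after adding a new vertex $x$, a common edge $vx$, and an edge $xw$ to $G^1$. Apply this to the instance in which $F$ has been released, and regard the path $vxw$ as one exclusive edge of $G^1$. It follows that adding an exclusive edge $vw$ to $G^1$ preserves every release set $F$. It clearly creates no new ones. We repeat this step until $G^1$ is connected and then treat $G^2$ in the same way. ∎

**Signed Graphs.** A *signed graph* is a multigraph whose edges have signs in $\mathbb Z_2$. Edges of sign 0 are *positive* and edges of sign 1 are *negative*. The graph is *balanced* if every cycle, including loops and pairs of parallel edges, has sign sum 0. Equivalently, its vertices have labels $\pi(v)\in\mathbb Z_2$ such that every edge $vw$ has sign $\pi(v)+\pi(w)$. A *balancing set* is a set of vertices whose removal leaves a balanced graph. If all edges are negative, the balancing sets are the *odd cycle transversals*.

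**SPQR-Trees.** We use SPQR-trees as in [4]. The skeleton $\operatorname{skel}(\mu)$ of a node $\mu$ is a cycle for an S-node, a bundle of at least three parallel edges between two *poles* for a P-node, and a triconnected graph for an R-node. The leaves correspond to the edges of the graph. Each virtual edge of a skeleton represents a subgraph, its *expansion graph*. A cycle of a block either lies in one expansion graph of $\mu$ or induces a cycle of virtual edges. In the latter case we say that it is *a cycle in* $\operatorname{skel}(\mu)$.

Every embedding of a connected planar graph arises from the following choices, and all such choices give a planar embedding. First, one embeds each skeleton of each block. Second, at each cutvertex one merges the edge orders of the incident blocks such that no two blocks alternate.

## 3 Subcubic Cacti

Throughout this section $G$ is a subcubic cactus. Its vertices of degree 3 are *branch vertices*. The cycles and the branch vertices of $G$ are its *objects*. A common edge *hits* the cycle containing it, if there is one, and the branch vertices incident to it. Thus the objects of $G-F$ are exactly those not hit by $F$.

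**Variables.** Direct each cycle of $G$ arbitrarily. For a cycle $C$ and a vertex $v\notin C$, the variable $\operatorname{pos}_C(v)\in\mathbb Z_2$ records the side of $C$ containing $v$. Its *owner* is $C$. For a branch vertex $u$, the variable $\operatorname{rot}(u)\in\mathbb Z_2$ records the cyclic order of the three common edges at $u$. Its owner is $u$.

Any two faces of a plane graph are separated by a cycle. Hence two embeddings agree on $G-F$ if and only if they agree on all variables whose owners are not hit by $F$.

If a branch vertex $u$ lies on a cycle $C$, its third edge $ut$ leaves $C$, and we can encode the cyclic orders such that $\operatorname{rot}(u)=\operatorname{pos}_C(t)$ in every embedding. We then call $\operatorname{rot}(u)$ a *copy* of $\operatorname{pos}_C(t)$. We keep both variables, since $F$ may hit $C$ without hitting $u$. All other variables are *basic*. Distinct owners of basic variables are vertex-disjoint.

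### 3.1 Embeddings of a Single Graph

Let $H$ be a connected planar graph containing $G$. We first describe the assignments induced by embeddings of $H$. The following lemma extends [4, Lemma 4] from cycles to branch vertices. We give the proof because we need the classes it constructs.

**Lemma 2.** *The basic variables can be partitioned in polynomial time into classes with the following property. Fix any embedding of $H$. An assignment is induced by an embedding of $H$ if and only if it is obtained from the assignment of the fixed embedding by negating all variables in some of the classes.*

*Proof.* We give each variable a *place*, which is an R-node, a P-node or a cutvertex, such that its value depends only on the embedding of that skeleton or the edge order at that vertex.

Consider $\operatorname{pos}_C(v)$. Let $B$ be the block of $H$ containing $C$, and let $v'$ be the vertex of $B$ nearest to $v$.

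- If $v'\in C$, the place is the cutvertex $v'$. Every path from $v'$ to $v$ starts in the same block $B'\ne B$, and $v$ lies on the same side of $C$ as $B'$. The variables with the same $v'$ and $B'$ form a class.
- If $v'\notin C$, then $v$ and $v'$ lie on the same side of $C$. In the SPQR-tree of $B$, walk from the leaf of an edge of $C$ to the leaf of an edge at $v'$, and let $\mu$ be the last node in whose skeleton $C$ is a cycle. Then $v'$ belongs to a virtual edge outside this cycle. So $\mu$ is a P-node or an R-node, its embedding determines the side of $v'$, and we take it as the place. At a P-node, the variables with the same virtual edge form a class.

Now consider a basic variable $\operatorname{rot}(u)$.

- If the three common edges at $u$ are not in one block, the place is $u$, and the variable forms a class by itself.
- Otherwise, the place is the median $\mu$ of their three leaves in the SPQR-tree. The edges lie in three different virtual edges incident to $u$, so $\mu$ is a P-node or an R-node. At a P-node, the variables with the same triple of virtual edges form a class.

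Finally, all variables placed at the same R-node form one class.

By construction, the sum of two variables in one class is the same in all embeddings. It remains to see that the classes at each place can be set independently.

Mirroring the skeleton of an R-node negates its class. Suppose that a cycle $C$ of $G$ is a cycle in the skeleton of a P-node. Then $C$ contains both poles and thus owns all variables placed there. Each remaining virtual edge can be put on either side of $C$. Any other P-node has at most two classes, one for each pole. If there are two, the second triple contains a virtual edge that is not in the first. We order the other virtual edges to suit the first class and then insert this edge to suit the second.

Having embedded the blocks, we turn to the cutvertices. At a cutvertex on $C$, each block other than $B$ can be inserted into an angle of $B$ on either side of $C$. At a cutvertex $u$ that is the place of $\operatorname{rot}(u)$, some block contains exactly one of the three common edges. Inserting this block last, we obtain either value of $\operatorname{rot}(u)$. ∎

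In particular, two basic variables are in the same class if and only if their sum is the same in all embeddings of $H$.

The next lemma says that a dependency between two variables can be observed from every cycle. For a basic variable $x$ and a cycle $C$ of $G$, define the *projection* $x^C$ as follows. If $C$ owns $x$, then $x^C=x$. Otherwise $x^C=\operatorname{pos}_C(v)$, where $v$ is a vertex of the owner of $x$, chosen once for each owner. In both cases $C$ owns $x^C$. The class of $x^C$ does not depend on the choice of $v$, since the owner lies entirely on one side of $C$.

**Lemma 3.** *If $x$ and $y$ are in the same class, then so are $x^C$ and $y^C$, for every cycle $C$ of $G$.*

*Proof.* This is immediate if $x$ and $y$ have the same owner. Otherwise, their place $\mu$ is an R-node, or it is a P-node whose poles are the two owners. In both cases each owner has a vertex in $\operatorname{skel}(\mu)$.

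Suppose first that $C$ is a cycle in $\operatorname{skel}(\mu)$. Then $\mu$ is an R-node, because the owner of a basic rotation variable lies on no cycle of $G$. Both $x^C$ and $y^C$ are determined by the embedding of $\operatorname{skel}(\mu)$ and are negated when it is mirrored. Their sum is therefore constant.

Suppose now that $C$ is not a cycle in $\operatorname{skel}(\mu)$. Then $C$ is disjoint from both owners. Its intersection with the block of $\mu$ lies in the expansion graph of one virtual edge $\varepsilon$. This includes the case that $C$ lies in another block, where the intersection is at most one vertex. Remove $\varepsilon$ from the skeleton, together with those of its ends that lie on $C$. The rest is connected, because the skeleton of an R-node is triconnected, and in the P-node case neither pole is removed. Each remaining virtual edge can be replaced by a path that avoids $C$. So the two owners are connected in $H-V(C)$, and $x^C=y^C$ in every embedding. ∎

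We now add each copy to the class of its original and give it the same projections. Lemmas 2 and 3 then hold for all variables.

### 3.2 A Signed Graph Representing all Release Sets

Assume that $G^1$ and $G^2$ are connected. Fix an embedding of each, and let $z^i$ be the assignment induced by the embedding of $G^i$. For any two variables $x,y$ in the same class of $G^i$, we write down the equation
$$x+y=z^i(x)+z^i(y).$$
By Lemma 2, a partial assignment extends to an embedding of $G^i$ if and only if it satisfies the equations of $G^i$ among the assigned variables. Call a set $\mathcal K$ of objects *consistent* if the equations of both graphs among the variables owned by $\mathcal K$ have a common solution. Then $F$ is a release set if and only if the objects not hit by $F$ form a consistent set.

An equation is *local* if its two variables have the same owner. We build a signed graph $\Sigma$ whose vertices are the objects.

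1. For each object whose local equations are satisfiable, fix one solution. Every other object receives a negative loop, and its variables receive arbitrary values. This defines an assignment $s$ of all variables.
2. For each non-local equation $x+y=c$, join the owners of $x$ and $y$ by an edge of sign $c+s(x)+s(y)$.

The graph $\Sigma$ leaves each object only two options, namely to keep its part of $s$ or to negate all of it. A cycle may have exponentially many other local solutions. We show that they never help.

**Theorem 1.** *If the common graph is a subcubic cactus, one can compute in polynomial time a signed graph $\Sigma$ on its objects such that $F$ is a release set if and only if the objects hit by $F$ form a balancing set of $\Sigma$.*

*Proof.* We treat the components of $G^1\cup G^2$ separately and take the disjoint union of their signed graphs. By Lemma 1 we may thus assume that both graphs are connected. There are $O(n^2)$ variables, so the construction above takes polynomial time. We have to show that $\mathcal K$ is consistent if and only if $\Sigma[\mathcal K]$ is balanced.

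Let $\Sigma[\mathcal K]$ be balanced, with labels $\pi$. It has no negative loop, so $s$ satisfies the local equations of $\mathcal K$. Assign the value $s(x)+\pi(O)$ to each variable $x$ with owner $O\in\mathcal K$. This preserves the local equations, and it satisfies the non-local ones by the definition of the signs.

Conversely, let $z$ solve the equations of $\mathcal K$. Then $\Sigma[\mathcal K]$ has no loop. Put $d=z+s$. We have $d(x)=d(y)$ for every local equation on $x$ and $y$, and the edge of a non-local equation on $x$ and $y$ has sign $d(x)+d(y)$.

Consider a cycle $O_1,\dots,O_r$ in $\Sigma[\mathcal K]$, with $r\ge2$ and indices modulo $r$. Let the edge from $O_j$ to $O_{j+1}$ stem from an equation on $y_j$ and $x_{j+1}$, where $O_j$ owns $x_j$ and $y_j$. The sign sum of the cycle is
$$\sum_{j=1}^r\bigl(d(x_j)+d(y_j)\bigr).$$
By symmetry it suffices to show that $d(x_1)=d(y_1)$.

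If $O_1$ is a branch vertex, it owns only one variable, and we are done. So let $O_1$ be a cycle $C$, and project all the variables to $C$. For every $j$, the variables $y_j$ and $x_{j+1}$ share a class in one of the two graphs. By Lemma 3, so do $y_j^C$ and $x_{j+1}^C$. Both are owned by $C$, so they are equal or joined by a local equation, and $d(y_j^C)=d(x_{j+1}^C)$. For $j\ne1$, the variables $x_j$ and $y_j$ have the same owner, which is not $C$, and hence $x_j^C=y_j^C$. Altogether,
$$d(y_1)=d(y_1^C)=d(x_2^C)=d(y_2^C)=\dots=d(y_r^C)=d(x_1^C)=d(x_1).$$
This concludes the proof. ∎

### 3.3 Algorithms

Finding a balancing set reduces to Odd Cycle Transversal. Vertices with a negative loop belong to every balancing set and are removed first. We then subdivide each positive edge once, so that the cycles of sign sum 1 become the odd cycles. A subdivision vertex in a transversal can be replaced by one of its neighbors, so the optimum does not change.

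An odd cycle transversal of size at most $k$ can be found in time $2.32^k n^{O(1)}$ if one exists [9]. A minimum one can be approximated within a factor $O(\sqrt{\log n})$ in polynomial time, using the algorithm for Min 2CNF Deletion in [1].

Call a common edge *coupling* if it hits more than one object.

**Theorem 2.** *Max SEFE can be solved in time $2.32^k n^{O(1)}$ if the common graph has maximum degree 2. More generally, it can be solved in time $2^m\cdot2.32^k n^{O(1)}$ if the common graph is a subcubic cactus with $m$ coupling edges.*

*Proof.* We try all sets $F_0$ of at most $k$ coupling edges. For each, we remove the objects hit by $F_0$ from $\Sigma$ and search for a balancing set of size at most $k-|F_0|$. If we find one, we add to $F_0$ one edge hitting each of its objects. By Theorem 1 the result is a release set.

Conversely, let $F$ be a release set of size at most $k$, and let $F_0$ consist of its coupling edges. The other edges of $F$ hit at most $k-|F_0|$ objects, so the search succeeds for $F_0$. For maximum degree 2 we have $m=0$. ∎

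If there are many coupling edges, we can still approximate.

**Theorem 3.** *Let the common graph be a subcubic cactus. In time $13^k n^{O(1)}$ one can find a release set of size at most $3k$ or conclude that there is none of size at most $k$. In polynomial time one can approximate a minimum release set within a factor $O(\sqrt{\log n})$.*

*Proof.* An edge hits at most three objects, so a release set of size $k$ yields a balancing set of size at most $3k$. A balancing set yields a release set of at most the same size. Both claims follow from the algorithms above, since $2.32^3<13$. ∎

## 4 Lower Bounds

We show that Theorem 2 cannot be improved in two directions. Any faster algorithm for disjoint cycles would also be one for Odd Cycle Transversal, and the dependence on the number of coupling edges cannot be removed unless FPT = W[1].

### 4.1 Disjoint Cycles

Let $\Gamma$ be a graph without isolated vertices. Our common graph consists of an isolated vertex $h$, a directed cycle $C_v$ of length $3\deg(v)$ for each vertex $v$ of $\Gamma$, and a directed triangle $T_{v,e}$ for each edge $e$ at $v$. For disjoint cycles $C$ and $D$, we write $\operatorname{pos}_C(D)$ for the side of $C$ containing $D$.

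To obtain $G^1$, divide $C_v$ into triples of consecutive vertices, one for each edge $e$ at $v$, and match this triple to the vertices of $T_{v,e}$. The two cycles and the matching form a subdivided prism, which has two embeddings. We direct $T_{v,e}$ such that both satisfy
$$\operatorname{pos}_{C_v}(T_{v,e})=\operatorname{pos}_{T_{v,e}}(C_v). \tag{1}$$
Each of these triangles can be placed on either side of $C_v$, independently of the others.

To obtain $G^2$, join $h$ to one vertex of each $C_v$. For each edge $e=vw$, join $T_{v,e}$ and $T_{w,e}$ by a matching to form a prism. We choose the matching such that both embeddings satisfy
$$\operatorname{pos}_{T_{v,e}}(T_{w,e})\ne\operatorname{pos}_{T_{w,e}}(T_{v,e}). \tag{2}$$

**Theorem 4.** *For every graph $\Gamma$ one can construct in polynomial time an instance whose common graph consists of disjoint cycles and one isolated vertex, such that a minimum release set has the size of a minimum odd cycle transversal of $\Gamma$.*

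*Proof.* Discard isolated vertices of $\Gamma$ and use the instance above.

Let $F$ be a release set, and consider corresponding drawings. A common cycle $D$ not hit by $F$ is crossed by no edge of either graph. Let $\sigma(D)$ be its side containing $h$. Every cycle matched to $D$ is connected to $h$ in $(G^1\cup G^2)-V(D)$ and thus lies on that side as well. If none of the four cycles of an edge $e=vw$ is hit, (1) and (2) give
$$\sigma(C_v)=\sigma(T_{v,e})\ne\sigma(T_{w,e})=\sigma(C_w).$$
Hence the vertices $v$ for which $F$ hits $C_v$ or some $T_{v,e}$ form an odd cycle transversal of size at most $|F|$.

Conversely, let $X$ be an odd cycle transversal, and 2-color $\Gamma-X$. Release one edge of $C_v$ for each $v\in X$. For $v\notin X$, let $\sigma(C_v)$ and all $\sigma(T_{v,e})$ be the color of $v$. Choose the values of the remaining triangles such that $\sigma(T_{v,e})\ne\sigma(T_{w,e})$ for each edge $e=vw$.

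Every component of $G^1$ and of $G^2$ now has an embedding in which each unreleased cycle $D$ bounds a face on the side opposite to $\sigma(D)$. For the component of $C_v$ in $G^1$, we place each $T_{v,e}$ on side $\sigma(T_{v,e})$ of $C_v$. Every component has a further face. We take it as the outer face and draw the components side by side. In both graphs, each unreleased cycle $D$ then has all other vertices on side $\sigma(D)$, so the released edges form a release set. ∎

### 4.2 Adjacent Branch Vertices

An edge between two branch vertices can carry two unrelated constraints, which disappear together when it is released. We use this to encode cuts whose edges are deleted in pairs. The hardness of such paired cuts is due to Marx and Razgon [10]. We include the short argument for the version we need.

We reduce from the W[1]-hard problem Multicolored Clique. Its input is a graph $\Gamma$ whose vertices are partitioned into independent sets $V_1,\dots,V_\kappa$, and it asks for a clique with one vertex in each set. By deleting and duplicating vertices, we may assume that each $V_i$ has at least three vertices and that every vertex has a neighbor in each other set. Put $k=\binom{\kappa}{2}$.

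**Paired Edges.** We build a signed graph $\Lambda$ with one component for each $V_i$. This component is a cyclic chain of *segments*, one for each $v\in V_i$, in which consecutive segments share an end vertex. The segment of $v$ consists of $\kappa-1$ internally disjoint paths between its two ends, one for each $j\ne i$. The path for $j$ has one edge for each edge of $\Gamma$ between $v$ and $V_j$. In one segment of each component, we make one edge of every path negative. All other edges are positive. Each edge of $\Gamma$ corresponds to two edges of $\Lambda$, which we call a *pair*.

**Lemma 4.** *$\Lambda$ can be balanced by deleting at most $k$ pairs if and only if $\Gamma$ has a multicolored clique.*

*Proof.* A cycle of $\Lambda$ either consists of two paths of one segment or uses one path from each segment of its component. Its sign sum is 0 in the first case and 1 in the second. So the deletion balances $\Lambda$ if and only if each component has a segment in which all paths are cut.

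Deleting the pairs of a multicolored clique achieves this. Conversely, cutting one segment in each component takes at least $\kappa(\kappa-1)=2k$ edges. If at most $k$ pairs suffice, then exactly $k$ pairs are deleted and all their edges lie in these $\kappa$ segments. The corresponding $\kappa$ vertices thus span $k$ edges of $\Gamma$. ∎

**Frames and Links.** A *claw* is a star with three leaves. Given disjoint claws with prescribed cyclic orders, we draw them accordingly and add exclusive edges until we obtain a triangulation. We call the result a *frame*. A frame is triconnected, so it has two embeddings. In *state* 0 all its claws have the prescribed order, and in state 1 all are reversed.

To *link* a frame of $G^1$ with a frame of $G^2$, we put $k+1$ new common claws into both, with the same prescribed orders. If at most $k$ edges are released, one of these claws is untouched, so linked frames have the same state.

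**The Instance.** For each vertex $p$ of $\Lambda$ we take linked frames $M_p^1$ in $G^1$ and $M_p^2$ in $G^2$. For each edge $\lambda=pq$ of $\Lambda$ we take a frame $N_\lambda^1$ in $G^1$, linked with $M_p^2$, and a frame $N_\lambda^2$ in $G^2$, linked with $M_q^1$.

The frame $N_\lambda^i$ contains one further claw, with center $u_\lambda$ and leaves $a_\lambda,b_\lambda,w_\lambda^i$. The edges $u_\lambda a_\lambda$ and $u_\lambda b_\lambda$ are common. Identifying $w_\lambda^1$ with $w_\lambda^2$ for the comparison, we prescribe equal orders in the two frames if $\lambda$ is positive and opposite orders if it is negative.

Finally, for each pair $\{\lambda,\lambda'\}$ and each $i$, we remove the edges $u_\lambda w_\lambda^i$ and $u_{\lambda'}w_{\lambda'}^i$ from $G^i$. We replace them by the common edge $u_\lambda u_{\lambda'}$ and the exclusive edge $w_\lambda^iw_{\lambda'}^i$. Vertices occurring in only one graph are added to the other as isolated vertices.

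This replacement does not restrict the states. A path through the other frame takes the place of the removed edge, so every embedding contains a subdivision of each frame and determines its state. Conversely, embed the two frames in arbitrary states. After the removal, $u_\lambda$ and $w_\lambda^i$ share a face, and so do $u_{\lambda'}$ and $w_{\lambda'}^i$. With these as outer faces, the two new edges can be added without crossings, and $u_\lambda u_{\lambda'}$ takes the position of the removed edge at both of its ends.

**Theorem 5.** *Max SEFE is W[1]-hard with respect to $k$, even if every component of the common graph is a tree with at most six vertices and maximum degree at most 3.*

*Proof.* The instance has polynomial size. The components of its common graph are isolated vertices, the claws of the links, and one six-vertex tree for each pair.

Let $F$ be a release set of size at most $k$. Linked frames have equal states. Let $\pi(p)$ be the state of $M_p^1$ and $M_p^2$. For $\lambda=pq$, the frames $N_\lambda^1$ and $N_\lambda^2$ then have states $\pi(p)$ and $\pi(q)$. If $F$ does not hit $u_\lambda$, the two orders at $u_\lambda$ agree, so $\lambda$ has sign $\pi(p)+\pi(q)$. Each edge of $F$ belongs to the tree of at most one pair. Deleting these at most $k$ pairs therefore balances $\Lambda$.

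Conversely, suppose that deleting at most $k$ pairs balances $\Lambda$, with labels $\pi$. Release the edge $u_\lambda u_{\lambda'}$ of each deleted pair. Give state $\pi(p)$ to $M_p^1$, to $M_p^2$ and to the frames linked with them. The two embeddings agree at every remaining branch vertex. As the common graph is a forest, there are no relative positions to check, and the released edges form a release set.

The theorem now follows from Lemma 4. ∎

## 5 Conclusion

We have shown that Max SEFE is fixed-parameter tractable for common graphs of maximum degree 2 and W[1]-hard for maximum degree 3. For subcubic cacti, one signed graph represents all release sets, and the only obstacle to an exact fixed-parameter algorithm is the set of edges that hit several objects.

We have not obtained an approximation algorithm for arbitrary common graphs. When cycles share edges, a part of the graph may have a choice among three or more faces, and several released edges may together merge distant faces. It remains open whether a minimum release set can always be approximated within a constant factor in time $f(k)\,n^{O(1)}$.
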